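\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for monotone semilinear SPDEs\\
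with semimartingale noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the well-posedness theorem of Marinelli and
  Scarpa for semilinear stochastic evolution equations with a monotone
  drift of arbitrary growth and path-dependent multiplicative
  semimartingale noise. The hypotheses and conclusions are those of the
  original theorem. Written in terms of the potential of the drift and
  its conjugate, the energy inequality for the regularized equations is
  convex. It therefore passes to almost surely convergent convex
  combinations, and It\^o's formula identifies their limit as a
  solution. The noise is never smoothed, and no local solutions are
  constructed.
  \medskip\par\noindent
  \emph{AMS Subject Classification:} 60H15, 47H05, 46N30.
  \medskip\par\noindent
  \emph{Key words and phrases:} singular drift, semimartingales, convex
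  duality, maximal inequalities, random time change.
\end{abstract}


\section{Introduction}
This note concerns the equation
\begin{equation}
  \label{eq:0}
  dX(t) + AX(t)\,dt + \beta(t,X(t))\,dt \ni B(t,X)\,dZ(t),
  \qquad X(0)=X_0,
\end{equation}
in $H=L^2(D)$, with $D\subset\R^d$ a smooth bounded domain. The
operator $A$ is linear and coercive, and $\beta=\partial j$ is the
subdifferential of a random time-dependent convex function on $\R$
whose growth is unrestricted. The noise $Z$ is an arbitrary
semimartingale in a Hilbert space, and $B$ is a Lipschitz functional of
the past of $X$. Marinelli and Scarpa \cite{MS} showed that
\eqref{eq:0} has a unique strong solution of finite energy, which
depends continuously on $X_0$. Our purpose is to prove their theorem
more simply.

The variational theory of Pardoux \cite{Pard} and Krylov and
Rozovski\u{\i} \cite{KR}, extended to discontinuous noise by Gy\"ongy
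\cite{Gyo}, requires growth bounds on the drift. For semilinear
equations these were removed in \cite{MS18} when the noise is a Wiener
process, and in \cite{MS} in general. The argument of \cite{MS} is the
only proof of the general theorem known to us. It starts from additive
noise that is bounded in space, and estimates the regularized equations
both pathwise and in mean. Simon's compactness criterion gives limits
along subsequences depending on $\omega$, Egorov's theorem identifies
the nonlinear term, and measurability is recovered from uniqueness. A
second limit removes the restriction on the noise. Multiplicative noise
is then handled by constructing, patching and extending local solutions.

We pass to the limit only once, directly for general additive noise.
The regularized solutions satisfy a linear equation and an energy
inequality in which the nonlinearity appears only through $j+j^*$. Both
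are preserved by convex combinations. Mazur's lemma provides
combinations with deterministic weights that converge almost surely, so
the limit $(X,\xi)$ is automatically measurable, and it inherits the
inequality. It\^o's formula, which is needed for uniqueness in any
case, gives the same relation as an equality, with $\xi X$ in place of
$j(X)+j^*(\xi)$. Subtraction yields
\[
  \int_0^T\!\!\int_D \bigl( j(X)+j^*(\xi)-\xi X \bigr)\,dx\,dt \leq 0,
\]
that is, $\xi\in\beta(X)$. We write It\^o's formula in terms of the
difference between the solution and the noise. This difference is
continuous, so quadratic variations and weakly c\`adl\`ag functions do
not appear, and an integration by parts replaces the
Lenglart--L\'epingle--Pratelli inequality used in \cite{MS}. A single
Picard iteration on $[0,T]$ then covers multiplicative noise.

Most of the individual devices are known. From \cite{MS} we keep the
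use of control processes, the Yosida regularization of both $A$ and
$\beta$, and the ideas behind Lemmata~\ref{lm:Q} and~\ref{lm:prod}, the
second of which goes back to \cite{MS18}. We prove these lemmata, and
use no result of either paper. Identifying a weak limit through its
energy identity is the classical strategy of \cite{KR,Pard}; see
\cite{MSS} for a version without Galerkin approximations. The
formulation by $j+j^*$ is that of Br\'ezis and Ekeland \cite{BE} and
Nayroles \cite{Nay}, applied to equations with Wiener noise in, e.g.,
\cite{BR,BG}. Equivalent changes of measure and forward convex
combinations are standard in semimartingale theory (cf.~\cite{DS}).
It\^o's formula for the squared norm is proved by time discretization
in \cite{KR} and by smoothing in \cite{Kry}. Integration by parts
against a running maximum is familiar from pathwise martingale
inequalities \cite{ABPST,BS}. The time change in the last section comes
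from the theory of equations with Lipschitz coefficients
\cite{Bic,Kar}.

The hypotheses are listed in \S\ref{sec:ass} and the theorem is stated
in \S\ref{sec:res}. We prove the maximal estimate in \S\ref{sec:prel}
and It\^o's formula in \S\ref{sec:Ito}. Additive and multiplicative
noise are treated in \S\ref{sec:add} and \S\ref{sec:mult}.


\section{Assumptions and first consequences}
\label{sec:ass}
\subsection{Notation}
We fix $T>0$, a filtered probability space
$(\Omega,\cF,(\cF_t)_{t\geq0},\P)$ satisfying the usual conditions,
and a semimartingale $Z$ with values in a separable Hilbert space $K$.
We write $D_T:=(0,T)\times D$, $\norm{\cdot}$ for the norm of $H$ and
for operator norms, and $\ip{\cdot}{\cdot}$ for the scalar product of
$H$ and for duality pairings. For a process $Y$ we put
$Y^*_t:=\sup_{s\leq t}\norm{Y(s)}$. The space of adapted c\`adl\`ag
$H$-valued processes on $[0,T]$ is denoted by $\mathbb{D}$. An
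operator-valued process is strongly predictable if it is a pointwise
limit, in operator norm, of simple predictable processes.

\subsection{Assumptions}
The hypotheses are those of \cite{MS}. The initial datum $X_0$ is
$H$-valued and $\cF_0$-measurable.

\medskip\noindent\textbf{Assumption (A).}
The separable Hilbert space $V$ is densely and compactly embedded in
$H$, and $A\in\cL(V,V')$ satisfies $\ip{Au}{u}\geq c\norm{u}_V^2$ for
some $c>0$ and all $u\in V$. There are injective linear operators
$T_n$, $n\in\mathbb{N}$, on $L^1(D)$ such that
\begin{itemize}
\item[(a)] $0\leq f\leq1$ implies $0\leq T_nf\leq1$;
\item[(b)] $T_n\in\cL(L^1(D),L^\infty(D))$;
\item[(c)] $T_n|_H$ belongs to $\cL(H,V)$ and extends to an element of
  $\cL(V')$;
\item[(d)] $T_n\to I$ strongly on each of $L^1(D)$, $V$, $H$, $V'$;
\item[(e)] the space $V_0:=T_n(H)$ does not depend on $n$.
\end{itemize}

\noindent\textbf{Assumption (J).}
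The function $j:\Omega\times[0,T]\times\R\to\R_+$ is progressively
measurable in $(\omega,t)$, convex in $x$, and zero at $x=0$. Its
subdifferential $\beta$ in $x$ is bounded on bounded sets, uniformly in
$(\omega,t)$. Moreover, $\limsup_{|x|\to\infty}j(x)/j(-x)<\infty$
uniformly in $(\omega,t)$: there are constants $\kappa_0$, $r_0$ with
$j(\omega,t,x)\leq\kappa_0\,j(\omega,t,-x)$ whenever $|x|\geq r_0$.

\medskip\noindent\textbf{Assumption (B).}
The coefficient $B$ assigns an element of $\cL(K,H)$ to each
$(\omega,t)$ and each c\`adl\`ag path in $H$. Writing $B(u)$ for the
process $B(\cdot,\cdot,u)$, we require that
\begin{itemize}
\item[(a)] $B(u)$ is strongly predictable for $u\in\mathbb{D}$;
\item[(b)] if $u,v\in\mathbb{D}$ agree strictly before a stopping time
  $\tau\leq T$, then $B(u)$ and $B(v)$ agree up to and including $\tau$;
\item[(c)] to each control process $C$ of $Z$ (see \S\ref{ssec:int})
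  there corresponds a positive, increasing, right-continuous adapted
  process $L$ such that, for $u,v\in\mathbb{D}$ and $t\leq T$,
  \[
    \int_0^t\norm{B(u)-B(v)}^2\,dC\leq\int_0^t(u-v)^{*2}_{s-}\,dL_s,
    \qquad
    \int_0^t\norm{B(u)}^2\,dC\leq\int_0^t\bigl(1+u^{*2}_{s-}\bigr)\,dL_s.
  \]
\end{itemize}

\subsection{On assumptions (A) and (J)}
By (a) and (b) of (A), each $T_n$ preserves positivity on $L^1(D)$. By
the uniform boundedness principle, $(T_n)$ is bounded on each of the
four spaces in (d).

Our space of test functions is $W:=V\cap L^\infty(D)$, which contains
$V_0$. We have $T_n\varphi\to\varphi$ in $V$ if $\varphi\in V$, and
boundedly in measure if $\varphi\in L^\infty(D)$. Hence $W$ is dense in
$V$ and in $H$, and both $V'$ and $L^1(D)$ are continuously and
injectively embedded in $W'$. Sums and intersections of these two
spaces are taken in $W'$. The same approximation shows that an identity
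in $V'+L^1(D)$ may equivalently be tested on $V_0$ only.

\begin{lemma}
  \label{lm:Q}
  The self-adjoint operators $Q_n:=T_n^*T_n$ on $H$ belong to
  $\cL(H,W)$ and converge strongly to the identity on $H$. For
  $v\in V'$, $g\in L^1(D)$ and $x\in H$,
  \begin{equation}
    \label{eq:Q}
    \ip{v+g}{Q_nx}=\ip{T_nv}{T_nx}+\int_D T_ng\,T_nx.
  \end{equation}
\end{lemma}
\begin{proof}
  For $x,y\in H$ we have $\ip{y}{Q_nx}=\ip{T_ny}{T_nx}$. If $b$ bounds
  the norms of the $T_n$ on $V'$ and $L^1(D)$, duality gives
  \[
    \norm{Q_nx}_V\leq b\norm{T_nx}_V,\qquad
    \norm{Q_nx}_{L^\infty}\leq b\norm{T_nx}_{L^\infty}.
  \]
  Thus $Q_n\in\cL(H,W)$, and \eqref{eq:Q} follows from the density of
  $H$ in $V'$ and $L^1(D)$. Moreover, $Q_nx\to x$ weakly in $H$. If
  $x\in V$, then $(Q_nx)$ is bounded in $V$, so the convergence is
  strong in $H$ by compactness. It extends to all $x\in H$ because
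  $(Q_n)$ is bounded in $\cL(H)$.
\end{proof}

We omit the arguments $(\omega,t)$ of $j$ and $\beta$. The conjugate
$j^*(y):=\sup_{x\in\mathbb{Q}}(xy-j(x))$ is jointly measurable, and is
convex, lower semicontinuous and positive in $y$, with $j^*(0)=0$.
Young's inequality states that
\begin{equation}
  \label{eq:young}
  xy\leq j(x)+j^*(y),\quad\text{with equality if and only if }
  y\in\beta(x).
\end{equation}
In particular $j(x)\leq xy$ for $y\in\beta(x)$, so the supremum $m(r)$
of $j$ over $\Omega\times[0,T]\times[-r,r]$ is finite. Taking $x=\pm r$
in \eqref{eq:young} gives
\begin{equation}
  \label{eq:super}
  r\abs{y}\leq j^*(y)+m(r)\qquad\forall r>0,\ y\in\R.
\end{equation}
By (J) and the finiteness of $m(r_0)$, there is a constant
$\kappa\geq1$ with $j(-x)\leq\kappa(1+j(x))$ for all $x$. Convexity
gives $j(-x/\kappa)\leq1+j(x)$. Applying \eqref{eq:young} to $x$ and to
$-x/\kappa$, we obtain
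\begin{equation}
  \label{eq:abs}
  \abs{xy}\leq\kappa\bigl(1+j(x)+j^*(y)\bigr)\qquad\forall x,y\in\R.
\end{equation}

For fixed $\omega$, let $\cJ$ be the linear span of the functions
$f\in L^1(D_T)$ with $j(f)\in L^1(D_T)$. Define $\cJ^*$ in the same way
from $j^*$.
\begin{lemma}
  \label{lm:prod}
  If $f\in\cJ$ and $g\in\cJ^*$, then $fg\in L^1(D_T)$ and
  $T_nf\,T_ng\to fg$ in $L^1(D_T)$.
\end{lemma}
\begin{proof}
  By bilinearity we may assume that $j(f)$ and $j^*(g)$ are integrable.
  For fixed $t$, the function $j$ is the supremum of countably many
  affine functions $x\mapsto ax-b$, and $b\geq0$ since $j(0)=0$. For
  each of them,
  \[
    T_nj(f)\geq aT_nf-bT_n1\geq aT_nf-b.
  \]
  Hence $j(T_nf)\leq T_nj(f)$, and likewise $j^*(T_ng)\leq T_nj^*(g)$.
  By \eqref{eq:abs},
  \[
    \abs{T_nf\,T_ng}\leq\kappa\bigl(1+T_n(j(f)+j^*(g))\bigr).
  \]
  Now $T_n\to I$ strongly on $L^1(D_T)$ by dominated convergence. So
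  the right-hand side converges in $L^1(D_T)$, and $T_nf\,T_ng\to fg$
  in measure. Vitali's theorem concludes the proof.
\end{proof}


\section{Main result}
\label{sec:res}
\begin{defi}
  \label{def:sol}
  A strong solution to \eqref{eq:0} consists of $X\in\mathbb{D}$ and an
  adapted $L^1(D)$-valued process $\xi$ such that $B(X)$ is integrable
  with respect to $Z$ and, almost surely, $X\in L^1(0,T;V)$,
  $\xi\in L^1(D_T)$, $\xi\in\beta(X)$ a.e.\ in $D_T$, and
  \begin{equation}
    \label{eq:sol}
    X+\int_0^\cdot AX\,ds+\int_0^\cdot\xi\,ds=X_0+B(X)\cdot Z
    \qquad\text{in }V'\cap L^1(D)
  \end{equation}
  on $[0,T]$. We say that it has finite energy if
  \[
    X_T^{*2}+\int_0^T\norm{X}_V^2\,ds+\int_{D_T}\xi X<\infty
    \qquad\P\text{-a.s.}
  \]
\end{defi}
It suffices to check \eqref{eq:sol} in $W'$, since by comparison both
integrals then lie in $V'\cap L^1(D)$. By \eqref{eq:young}, a
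finite-energy solution satisfies $X\in\cJ$ and $\xi\in\cJ^*$ almost
surely.

\begin{thm}[Marinelli and Scarpa]
  \label{thm:1}
  Under \emph{(A)}, \emph{(J)} and \emph{(B)}, equation \eqref{eq:0}
  has exactly one strong solution $(X,\xi)$ of finite energy, and $X$
  is optional. The map $X_0\mapsto X$ is continuous from
  $L^0(\Omega,\cF_0;H)$ to $L^0(\Omega;D([0,T];H)\cap L^2(0,T;V))$,
  where the space $D([0,T];H)$ of c\`adl\`ag paths carries the supremum
  norm.
\end{thm}
The proof also gives an explicit modulus of uniform continuity, see
\eqref{eq:mod}.


\section{Preliminaries and auxiliary results}
\label{sec:prel}
\subsection{Stochastic integration}
\label{ssec:int}
After time $T$, integrands are extended by zero, and other processes
given on $[0,T]$ are kept constant. For a positive increasing process
$S$ we put $S_{\sigma-}:=\sup_{t<\sigma}S_t$, with $S_{0-}:=0$. If $S$
is also adapted and right-continuous, then
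\[
  \theta(S,r):=\inf\{t\geq0:\,S_t\geq r\}\wedge(T+1)
\]
is a stopping time, with $S_{\theta(S,r)-}\leq r$ and
$\{\theta(S,r)>T\}=\{S_T<r\}$.

We use the stochastic integral of M\'etivier and Pellaumail, in terms
of which (B) is stated; see \cite[\S\S23--26]{Met} and \cite{MP}. Every
$K$-valued semimartingale $Z$ has a \emph{control process}: a positive,
increasing, right-continuous adapted process $C$ such that
\begin{equation}
  \label{eq:MP}
  \E(G\cdot Z)^{*2}_{\sigma-}\leq\E\lambda_{\sigma-}(G),\qquad
  \lambda_t(G):=C_t\int_0^t\norm{G}^2\,dC,
\end{equation}
for all stopping times $\sigma$ and all elementary predictable $G$ with
values in $\cL(K,K_1)$, where $K_1$ is any separable Hilbert space. The
integral and \eqref{eq:MP} extend to the class $\cS_C$ of strongly
predictable $G$ with $\int_0^T\norm{G}^2\,dC<\infty$ a.s. A process is
integrable with respect to $Z$ if it lies in some $\cS_C$. Its integral
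does not depend on $C$, and is a c\`adl\`ag semimartingale starting at
zero, with jumps $G\Delta Z$. From now on we fix one $C$ and the
corresponding process $L$ of (B). Thus $B(u)\in\cS_C$ for all
$u\in\mathbb{D}$.

If $M=G\cdot Z$ is $H$-valued and $h$ is a predictable $H$-valued
process with bounded paths, then $h\cdot M=\int_0^\cdot\ip{h}{dM}$ is
the integral with respect to $Z$ of $k\mapsto\ip{h}{Gk}$. This
integrand has norm at most $\norm{h}\norm{G}$. We shall use the
implication
\begin{equation}
  \label{eq:dom}
  \int_0^T\norm{h_n-h}^2\norm{G}^2\,dC\to0\ \text{ a.s.}
  \quad\Longrightarrow\quad
  (h_n\cdot M-h\cdot M)^*_T\to0\ \text{ in probability.}
\end{equation}
To see it, put $I_n:=\int_0^\cdot\norm{h_n-h}^2\norm{G}^2\,dC$ and take
$\sigma=\theta(C,k)\wedge\theta(I_n,\delta)$ in \eqref{eq:MP}. The
probability that the supremum exceeds $\eta$ is then at most
$\P(C_T\geq k)+\P(I_n(T)\geq\delta)+k\delta/\eta^2$. Let $n\to\infty$,
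$\delta\to0$ and $k\to\infty$, in this order.

Until the end of \S\ref{sec:add}, $G\in\cS_C$ is $\cL(K,H)$-valued and
$M:=G\cdot Z$.

\subsection{A maximal estimate}
The next lemma gives both the a priori bound and the stability
estimate. We put $N:=84$.
\begin{lemma}
  \label{lm:max}
  Let $U$ be a continuous adapted $H$-valued process, $Y:=U+M$, and
  $\Phi$ a positive increasing adapted process such that
  \[
    \norm{Y}^2+\Phi\leq\norm{U(0)}^2+\norm{M}^2+2\,U\cdot M.
  \]
  Then, for every bounded stopping time $\sigma$,
  \[
    \E\bigl(Y^{*2}+\Phi\bigr)_{\sigma-}\leq
    N\E\bigl(\norm{U(0)}^2\one_{\{\sigma>0\}}+\lambda_{\sigma-}(G)\bigr).
  \]
\end{lemma}
\begin{proof}
  Let $P:=(U/U^*)\cdot M$, with $0/0:=0$. As $U^*$ is continuous and
  increasing, integration by parts for real semimartingales gives
  \[
    U\cdot M=U^*\cdot P=U^*P-\int_0^\cdot P\,dU^*
    \leq2U^*P^*\leq2(Y^*+M^*)P^*.
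  \]
  Hence each of $Y^{*2}$ and $\Phi$ is bounded by the increasing
  process $\norm{U(0)}^2+M^{*2}+4(Y^*+M^*)P^*$. Add the two bounds and
  use $8Y^*P^*\leq\frac12Y^{*2}+32P^{*2}$ and
  $8M^*P^*\leq4M^{*2}+4P^{*2}$. This gives, pathwise,
  \[
    Y^{*2}+\Phi\leq4\norm{U(0)}^2+12M^{*2}+72P^{*2}.
  \]
  Since $\norm{U/U^*}\leq1$, inequality \eqref{eq:MP} bounds both
  $\E M^{*2}_{\sigma-}$ and $\E P^{*2}_{\sigma-}$ by
  $\E\lambda_{\sigma-}(G)$.
\end{proof}


\section{The It\^o formula}
\label{sec:Ito}
In this section $U$ is an adapted $H$-valued process with weakly
continuous paths, and $Y:=U+M$. The paths of $U$ are bounded, and $U$
is predictable because $H$ is separable. We begin with a formula for
quadratic forms that are regular enough to be paired with the drift.
\begin{lemma}
  \label{lm:ibp}
  Let $E$ be a Banach space continuously embedded in $H$, and let
  $Q\in\cL(H,E)$ be self-adjoint on $H$. Suppose that, almost surely,
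  $f\in L^1(0,T;E')$ and $U+\int_0^\cdot f\,ds=U(0)$ in $E'$. Then,
  with $q(x):=\ip{Qx}{x}$,
  \[
    q(Y)+2\int_0^\cdot\ip{f}{QY}\,ds=q(U(0))+q(M)+2\,(QU)\cdot M.
  \]
\end{lemma}
\begin{proof}
  For $a<b$, testing the equation with $Qx$, $\norm{x}\leq1$, gives
  \[
    \norm{QU(b)-QU(a)}\leq\norm{Q}_{\cL(H,E)}\int_a^b\norm{f}_{E'}\,ds,
  \]
  so $QU$ is continuous in $H$. The process
  $F:=q(Y)-q(M)=\ip{QU}{U+2M}$ is therefore c\`adl\`ag, and
  \[
    F(b)-F(a)=\ip[\big]{U(b)-U(a)}{Q\bigl(U(a)+U(b)+2M(b)\bigr)}
    +2\ip[\big]{QU(a)}{M(b)-M(a)}.
  \]
  Fix $t$ and sum over a partition of $[0,t]$. If $(s',s'']$ is the
  interval containing $s$, and $h(s):=QU(s')$, we get
  \[
    F(t)-F(0)=-\int_0^t\ip[\big]{f(s)}{Q\bigl(U(s')+U(s'')+2M(s'')\bigr)}\,ds
    +2(h\cdot M)_t.
  \]
  Let the mesh tend to zero. Then $U(s')+U(s'')+2M(s'')\to2Y(s)$ weakly
  and boundedly in $H$, so the first integral tends to
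  $2\int_0^t\ip{f}{QY}\,ds$ by dominated convergence. By
  \eqref{eq:dom}, $(h\cdot M)_t\to((QU)\cdot M)_t$ in probability. The
  formula thus holds a.s.\ for each $t$, and both sides are c\`adl\`ag.
\end{proof}

\begin{prop}
  \label{prop:Ito}
  Suppose that, almost surely, $Y\in L^2(0,T;V)\cap\cJ$,
  $v\in L^2(0,T;V')$, $g\in\cJ^*$, and
  $U+\int_0^\cdot(v+g)\,ds=U(0)$ in $W'$. Then
  \begin{equation}
    \label{eq:Ito}
    \norm{Y}^2+2\int_0^\cdot\ip{v}{Y}\,ds+2\int_0^\cdot\!\!\int_DgY\,dx\,ds
    =\norm{U(0)}^2+\norm{M}^2+2\,U\cdot M.
  \end{equation}
  Moreover, $U$ is continuous in $H$, so that $Y\in\mathbb{D}$.
\end{prop}
\begin{proof}
  Apply Lemma~\ref{lm:ibp} with $E=W$, $Q=Q_n$ and $f=v+g$. By
  \eqref{eq:Q}, the drift term is twice
  \[
    \int_0^\cdot\ip{T_nv}{T_nY}\,ds+\int_0^\cdot\!\!\int_DT_ng\,T_nY\,dx\,ds.
  \]
  These integrals converge to those in \eqref{eq:Ito}: the first by
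  (A)(d) and dominated convergence, the second by Lemma~\ref{lm:prod}.
  Since $Q_n\to I$ strongly on $H$, the three quadratic terms converge
  at every time. By \eqref{eq:dom}, $(Q_nU)\cdot M\to U\cdot M$
  uniformly in time, a.s.\ along a subsequence. This proves
  \eqref{eq:Ito}.

  By \eqref{eq:Ito}, $\norm{U}^2$ differs from
  $2(U\cdot M-\ip{U}{M})$ by a continuous process. Both $U\cdot M$ and
  $\ip{U}{M}$ are c\`adl\`ag with jumps $\ip{U}{\Delta M}$. Hence
  $\norm{U}$ is continuous, and the weakly continuous process $U$ is
  strongly continuous.
\end{proof}


\section{Well-posedness with additive noise}
\label{sec:add}
We now consider
\begin{equation}
  \label{eq:add}
  dX+AX\,dt+\beta(X)\,dt\ni G\,dZ,\qquad X(0)=X_0,
\end{equation}
where solutions are defined as in Definition~\ref{def:sol}, with $G$ in
place of $B(X)$. No moments of $X_0$ or $G$ are assumed.
\begin{thm}
  \label{thm:add}
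  Equation \eqref{eq:add} has a strong solution of finite energy.
\end{thm}
\begin{proof}
  \textsc{Step 1: regularization.}
  By the Lax--Milgram theorem, $J_n:=(I+A/n)^{-1}$ belongs to
  $\cL(H,V)$. The resolvent $R_n:=(I+\beta/n)^{-1}$ is $1$-Lipschitz on
  $\R$ and vanishes at zero. It is progressively measurable, because
  $R_n(x)\leq a$ if and only if $x\leq a+j'_+(a)/n$, where $j'_+$ is
  the right derivative. For each $\omega$,
  \[
    U_n=X_0-n\int_0^\cdot\bigl(2X_n-J_nX_n-R_n(X_n)\bigr)\,ds,
    \qquad X_n:=U_n+M,
  \]
  is an ordinary differential equation in $H$ with Lipschitz right-hand
  side. Its solution $U_n$ is continuous, and is adapted because its
  Picard iterates are. Set
  \[
    u_n:=J_nX_n,\qquad w_n:=R_n(X_n),\qquad\xi_n:=n(X_n-w_n).
  \]
  Then $\xi_n\in\beta(w_n)$, $Au_n=n(X_n-u_n)$, and
  \begin{equation}
    \label{eq:lin}
    U_n+\int_0^\cdot(Au_n+\xi_n)\,ds=X_0.
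  \end{equation}
  By the equality case of \eqref{eq:young}, the process
  $2\int_0^\cdot\ip{Au_n+\xi_n}{X_n}\,ds$ equals
  \begin{equation}
    \label{eq:Phi}
    \Phi_n:=2\int_0^\cdot\Bigl(\ip{Au_n}{u_n}
    +\int_D\bigl(j(w_n)+j^*(\xi_n)\bigr)
    +n\norm{X_n-u_n}^2+n\norm{X_n-w_n}^2\Bigr)\,ds.
  \end{equation}
  Lemma~\ref{lm:ibp} with $E=H$ and $Q=I$ thus gives
  \begin{equation}
    \label{eq:en}
    \norm{X_n}^2+\Phi_n=\norm{X_0}^2+\norm{M}^2+2\,U_n\cdot M.
  \end{equation}

  \smallskip\noindent\textsc{Step 2: weak compactness.}
  Let $S:=\norm{X_0}+M^*+C+\int_0^\cdot\norm{G}^2\,dC$. By
  Lemma~\ref{lm:max} with $\sigma=\theta(S,k)$, and since
  $U_n^*\leq X_n^*+M^*$,
  \[
    \E\one_{\{S_T<k\}}\bigl(U_n^{*2}+\Phi_n\bigr)_T\leq(4N+2)k^2
    \qquad\forall k,n\geq1.
  \]
  The finite measure $\nu:=e^{-S_T}\P$ is equivalent to $\P$. Splitting
  $\Omega$ into the events $\{k-1\leq S_T<k\}$, we obtain
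  \begin{equation}
    \label{eq:bd}
    \sup_n\int_\Omega(1+S_T)\bigl(U_n^{*2}+\Phi_n\bigr)_T\,d\nu
    \leq(4N+2)\sum_{k\geq1}(1+k)k^2e^{1-k}<\infty.
  \end{equation}
  Endow $\Omega\times[0,T]$ with the progressive $\sigma$-algebra, and
  put $d\mu:=\norm{G}^2\,dC\,d\nu$. By \eqref{eq:bd}, $(U_n)$ is
  bounded in the Hilbert space $L^2(\mu;H)$, $(u_n)$ is bounded in the
  Hilbert space $L^2(\nu\otimes dt;V)$, and $(j^*(\xi_n))$ is bounded
  in $L^1(\nu\otimes dt\otimes dx)$. As $r$ in \eqref{eq:super} is
  arbitrary, $(\xi_n)$ is uniformly integrable. By the Dunford--Pettis
  theorem, a subsequence of $(U_n,u_n,\xi_n)$ therefore converges
  weakly in the product of these three spaces, to $(\tilde U,u,\xi)$
  say. In particular, $u$ and $\xi$ are progressively measurable, with
  values in $V$ and $L^1(D)$.

  \smallskip\noindent\textsc{Step 3: convex combinations.}
  By Mazur's lemma there are finite convex combinations
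  $(\bar U_n,\bar u_n,\bar\xi_n)$ of the triples with indices at least
  $n$ that converge in norm to $(\tilde U,u,\xi)$. Passing to a
  subsequence and relabelling, which preserves the condition on the
  indices, we have almost surely
  \[
    \int_0^T\norm{\bar U_n-\tilde U}^2\norm{G}^2\,dC\to0,\qquad
    \bar u_n\to u\ \text{ in }L^2(0,T;V),\qquad
    \bar\xi_n\to\xi\ \text{ in }L^1(D_T).
  \]
  Form $\bar X_n$ and $\bar w_n$ with the same weights, and define
  $\bar\Phi_n$ by \eqref{eq:Phi} with barred variables. The linear
  equation \eqref{eq:lin} holds for the barred variables. The integrand
  in \eqref{eq:Phi} is convex in $(X_n,u_n,w_n,\xi_n)$ and increases
  with the coefficient $n$, while the right-hand side of \eqref{eq:en}
  is affine in $U_n$. Since the weights are deterministic,
  \begin{equation}
    \label{eq:bar}
    \norm{\bar X_n(T)}^2+\bar\Phi_n(T)\leq
    \norm{X_0}^2+\norm{M(T)}^2+2(\bar U_n\cdot M)_T.
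  \end{equation}
  Define the $W'$-valued processes
  \[
    U:=X_0-\int_0^\cdot(Au+\xi)\,ds,\qquad X:=U+M.
  \]
  Almost surely, $\bar U_n(t)\to U(t)$ in $W'$ for all $t$. The norm of
  $H$, extended by $+\infty$, is lower semicontinuous on $W'$, since
  closed balls of $H$ are weakly compact. Hence
  $U^*_T\leq\liminf_n(\bar U_n)^*_T$, which is a.s.\ finite by
  \eqref{eq:bd}, convexity and Fatou's lemma. For $\varphi$ in the
  dense subspace $W$ of $H$, the process $\ip{U}{\varphi}$ is
  continuous and adapted. So $U$ is an adapted, weakly continuous
  $H$-valued process. By uniqueness of limits in $W'$, $U=\tilde U$
  $\mu$-a.e. In view of \eqref{eq:dom} we may thus assume, taking a
  further subsequence, that $(\bar U_n\cdot M)_T\to(U\cdot M)_T$ a.s.

  \smallskip\noindent\textsc{Step 4: identification of the limit.}
  Fix $\omega$ outside a null set. By \eqref{eq:bar},
  $(\bar\Phi_n(T))$ is bounded, so $\bar X_n-\bar u_n$ and
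  $\bar X_n-\bar w_n$ tend to zero in $L^2(D_T)$. Hence $\bar X_n$ and
  $\bar w_n$ tend to $u$ in $L^2(D_T)$. As $\bar X_n(t)\to X(t)$ in
  $W'$ for all $t$, we have $X=u$ for a.e.\ $t$. Fatou's lemma and the
  lower semicontinuity of $j$, $j^*$ and the norm turn \eqref{eq:bar}
  into
  \[
    \norm{X(T)}^2+2\int_0^T\ip{AX}{X}\,ds
    +2\int_{D_T}\bigl(j(X)+j^*(\xi)\bigr)
    \leq\norm{X_0}^2+\norm{M(T)}^2+2(U\cdot M)_T.
  \]
  In particular $X\in\cJ$ and $\xi\in\cJ^*$ a.s., so
  Proposition~\ref{prop:Ito} applies with $v=AX$ and $g=\xi$. It shows
  that $X\in\mathbb{D}$, and subtracting \eqref{eq:Ito} at time $T$
  from the last inequality leaves
  \[
    \int_{D_T}\bigl(j(X)+j^*(\xi)-\xi X\bigr)\leq0.
  \]
  By \eqref{eq:young} the integrand vanishes a.e., that is,
  $\xi\in\beta(X)$ a.e.\ in $D_T$. Thus $(X,\xi)$ is a strong solution
  of finite energy.
\end{proof}

For $Y\in\mathbb{D}$ with paths in $L^2(0,T;V)$, we write
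\[
  \cE_t(Y):=Y_t^{*2}+2c\int_0^{t\wedge T}\norm{Y}_V^2\,ds.
\]
\begin{prop}
  \label{prop:cont}
  Let $(X,\xi)$ and $(X',\xi')$ be finite-energy solutions to
  \eqref{eq:add} with data $(X_0,G)$ and $(X_0',G')$, where
  $G,G'\in\cS_C$. For every bounded stopping time $\sigma$,
  \[
    \E\cE_{\sigma-}(X-X')\leq N\E\bigl(\norm{X_0-X_0'}^2\one_{\{\sigma>0\}}
    +\lambda_{\sigma-}(G-G')\bigr).
  \]
  In particular, the finite-energy solution to \eqref{eq:add} is unique.
\end{prop}
\begin{proof}
  Put $Y:=X-X'$. The process $Y-(G-G')\cdot Z$ is c\`adl\`ag in $H$ and
  continuous in $W'$, hence continuous in $H$. As $\cJ$ and $\cJ^*$ are
  vector spaces, Proposition~\ref{prop:Ito} applies with noise
  $(G-G')\cdot Z$, $v=AY$ and $g=\xi-\xi'$. Since $gY\geq0$ by
  monotonicity, the estimate follows from Lemma~\ref{lm:max} with
  $\Phi=2c\int_0^\cdot\norm{Y}_V^2\,ds$. For equal data it gives
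  $X=X'$. The equation then yields $\int_0^t(\xi-\xi')\,ds=0$ for all
  $t$, so that, almost surely, $\xi=\xi'$ a.e.\ in $D_T$.
\end{proof}

\begin{rmk}
  The argument avoids two delicate points of \cite{MS}. The proof of
  It\^o's formula there treats $T_nv$ as an element of $H$ for
  $v\in V'$, which is not among the hypotheses. The removal of the
  smoothing of the noise uses convergence of $T_nG$ in operator norm,
  which fails for $K=H$ and $G=I$ because each $T_n$ is compact on $H$.
  Neither property has been used here.
\end{rmk}


\section{Well-posedness with multiplicative noise}
\label{sec:mult}
For $u\in\mathbb{D}$, let $\Gamma(X_0,u)\in\mathbb{D}$ be the first
component of the finite-energy solution to \eqref{eq:add} with
$G=B(u)$. By the previous section, finite-energy solutions to
\eqref{eq:0} correspond bijectively to fixed points of
$\Gamma(X_0,\cdot)$. A time change puts Proposition~\ref{prop:cont} in
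a form suited to iteration.
\begin{lemma}
  \label{lm:tc}
  Let $\tau$ be a stopping time and $\sigma_r:=\tau\wedge\theta(C+L,r)$
  for $r\geq0$. For all initial data $X_0$, $X_0'$ and all
  $u,v\in\mathbb{D}$,
  \[
    \E\cE_{\sigma_r-}\bigl(\Gamma(X_0,u)-\Gamma(X_0',v)\bigr)
    \leq N\E\norm{X_0-X_0'}^2\one_{\{\tau>0\}}
    +Nr\int_0^r\E(u-v)^{*2}_{\sigma_p-}\,dp.
  \]
\end{lemma}
\begin{proof}
  Put $S:=C+L$. For $0\leq a<b<T+1$, we have $a<\theta(S,p)\leq b$ if
  and only if $S_a<p\leq S_b$. So on $(0,T+1)$ the measure $dS$ is the
  image of Lebesgue measure under $p\mapsto\theta(S,p)$. Moreover,
  $\theta(S,p)<\sigma_r$ implies $p<r$ and $\theta(S,p)=\sigma_p$.
  Since $C_{\sigma_r-}\leq r$, assumption (B)(c) gives
  \[
    \lambda_{\sigma_r-}\bigl(B(u)-B(v)\bigr)
    \leq r\int_{(0,\sigma_r)}(u-v)^{*2}_{s-}\,dS_s
    \leq r\int_0^r(u-v)^{*2}_{\sigma_p-}\,dp.
  \]
  Now apply Proposition~\ref{prop:cont}.
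\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  \textsc{Existence.} Let $X^0:=0$ and $X^{n+1}:=\Gamma(X_0,X^n)$. Fix
  $k\geq1$, take $\tau:=\theta((X^1)^*,k)$ in Lemma~\ref{lm:tc}, and
  set $\phi_n(r):=\E(X^{n+1}-X^n)^{*2}_{\sigma_r-}$. Then
  $\phi_0\leq k^2$ and $\phi_{n+1}(r)\leq Nr\int_0^r\phi_n(p)\,dp$, so
  by induction
  \[
    \phi_n(r)\leq k^2\,\frac{(Nr^2)^n}{n!}.
  \]
  Hence $\sum_n(X^{n+1}-X^n)^*_{\sigma_r-}$ converges in $L^2(\Omega)$
  and almost surely. The events
  \[
    \{\sigma_r>T\}=\{(X^1)^*_T<k,\ C_T+L_T<r\}
  \]
  exhaust $\Omega$ as $k,r\to\infty$. Therefore $X^n$ converges a.s.,
  uniformly on $[0,T]$, to some $X\in\mathbb{D}$, and
  $\E(X-X^n)^{*2}_{\sigma_r-}\to0$ for all $k$ and $r$. By
  Lemma~\ref{lm:tc} again,
  \[
    \E\bigl(\Gamma(X_0,X)-X^{n+1}\bigr)^{*2}_{\sigma_r-}
    \leq Nr^2\E(X-X^n)^{*2}_{\sigma_r-}\to0.
  \]
  Thus $X=\Gamma(X_0,X)$. Being adapted and c\`adl\`ag, $X$ is optional.

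  \smallskip\noindent\textsc{Uniqueness and continuity.}
  Let $X=\Gamma(X_0,X)$ and $X'=\Gamma(X_0',X')$, and put
  \[
    F:=\{\norm{X_0-X_0'}\leq1\}\in\cF_0,\qquad
    \delta:=\E\bigl(1\wedge\norm{X_0-X_0'}^2\bigr).
  \]
  Take $\tau:=\theta((X-X')^*,k)\one_F$ in Lemma~\ref{lm:tc}. Since
  $(X-X')^*_{\tau-}\leq k$, the lemma shows that the increasing
  function $\psi(r):=\E\cE_{\sigma_r-}(X-X')$ is finite and satisfies
  \[
    \psi(r)\leq N\delta+Nr\int_0^r\psi(p)\,dp.
  \]
  The ordinary Gronwall lemma gives $\psi(r)\leq N\delta e^{Nr^2}$. Let
  $k\to\infty$ to obtain
  \[
    \E\one_{F\cap\{C_T+L_T<r\}}\,\cE_T(X-X')\leq N\delta e^{Nr^2}.
  \]
  As $\P(\Omega\setminus F)\leq\delta$, we conclude that, for all $r>0$,
  \begin{equation}
    \label{eq:mod}
    \E\bigl(1\wedge\cE_T(X-X')\bigr)\leq\P(C_T+L_T\geq r)
    +\bigl(1+Ne^{Nr^2}\bigr)\E\bigl(1\wedge\norm{X_0-X_0'}^2\bigr).
  \end{equation}
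  If $X_0=X_0'$, letting $r\to\infty$ gives $X=X'$, so the solution is
  unique. Letting first $X_0'\to X_0$ in probability and then
  $r\to\infty$ gives $\cE_T(X-X')\to0$ in probability, which is the
  asserted continuity.
\end{proof}


\end{document}
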